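\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal strong approximation for partial traces\\ of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be an $n\times n$ random matrix with orthogonally or unitarily invariant law. We couple the partial sums of the diagonal of $f(Z)$, centered given the eigenvalues, with a Brownian bridge. No assumption on the eigenvalues or on $f$ is needed, and for bounded $f$ all partial sums are matched up to $O(\log n/n)$, which cannot be improved in general. For every spectrum, we determine the uniform Wasserstein distance between the partial trace process and the bridge up to universal constants. This gives a necessary and sufficient condition for Nagel's functional CLT. We also find the exact rate in the Donati-Martin--Rouault theorem on truncations of Haar matrices.
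\end{abstract}

\section{Introduction}

This paper asks how close the partial traces of a random matrix are to a Gaussian process. For a real symmetric or complex Hermitian $n\times n$ matrix $Z$ and a test function $f$, these are the sums
\begin{equation}\label{partial}
X_t^{(n)}(f)=\sum_{a=1}^{\lfloor tn\rfloor}f(Z)_{aa},\qquad 0\le t\le1.
\end{equation}
Nagel \cite[Theorem 2.2]{Nagel} proved a functional CLT for \eqref{partial} when the law of $Z$ is invariant under conjugation. If the empirical eigenvalue distribution and the first two empirical moments of $f$ converge, and if $\tr f(Z)$ satisfies a CLT, then
\begin{equation}\label{nagel}
\big(X_t^{(n)}(f)-\E X_t^{(n)}(f)\big)_{t\in[0,1]}\xrightarrow[n\to\infty]{d}\big(\sigma_0B_t+tY\big)_{t\in[0,1]},
\end{equation}
where $B$ is a Brownian bridge and $Y$ is an independent Gaussian variable. His proof rests on the limit theorem of Donati-Martin and Rouault \cite{DMR} for sums of squared entries of Haar matrices and gives no rate. An earlier result for real matrices, under moment conditions, is due to Rains \cite{Rains}.

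Related work has concentrated on finite-dimensional distributions. Meckes and Meckes \cite{MM20} used Stein's method to bound the Euclidean Wasserstein distance between a vector of linear functionals of a Haar-conjugated matrix and a Gaussian vector. Their bounds allow arbitrary spectra and a growing number of functionals, and they are the closest quantitative results known to us. For Wigner matrices and regular $f$, CLTs for $\tr f(Z)M$ with deterministic $M$ were proved by Lytova \cite{Lytova} and by Cipolloni, Erd\H os and Schr\"oder \cite{CES}, who include mesoscopic scales and error bounds for moments; see \cite{Reker} for longer products. The Wigner and the invariant models overlap in the Gaussian ensembles. None of these papers gives a rate for the whole path \eqref{partial}.

We show that, conditionally on \emph{any} spectrum, the path can be coupled with a Brownian bridge so that, with high probability,
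\begin{equation}\label{intro}
\max_{k\le n}\Big|X_{k/n}^{(n)}(f)-\frac kn\tr f(Z)-\sigma_nB_{k/n}\Big|\le C\rho_n\frac{\log n}{n}.
\end{equation}
Here $\sigma_n$ is a multiple of the empirical standard deviation of the numbers $f(\lambda_k)$, $\rho_n$ is their largest deviation from their mean, and $C$ is universal. When $f(Z)$ is a complex projection of rank one, \eqref{intro} is the Koml\'os--Major--Tusn\'ady (KMT) approximation of the uniform quantile process \cite{KMT,CR}. We complement \eqref{intro} with lower bounds and deduce all possible limits of \eqref{partial}. We also give a coupling that serves all test functions of bounded variation at once, with the analogue of Tusn\'ady's bound \cite{Tus} for the bivariate empirical process.

The proof starts from an idea of Chatterjee \cite{Cha}, who couples a real random variable with a Gaussian by realizing both as stationary states of diffusions with the same linear drift. He obtains the KMT theorem for the simple random walk from this by induction over dyadic scales; see also \cite{BG,Kri}, and \cite{LNP,EMZ} for multivariate Wasserstein bounds through Stein kernels and stochastic integrals. We couple all $n$ coordinates in one step. The diffusion is Brownian motion on the group, whose infinitesimal form also underlies \cite{MM20}. The new ingredient is the choice of noise for the Gaussian process. It comes from splitting the fluctuation of the Stein kernel into two triangular parts in a dyadic basis (Lemma \ref{lem:split}), and this replaces the induction.

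Section \ref{sec:results} contains the setting and the results. They are proved in Section \ref{sec:proofs}, apart from two longer estimates, which are carried out in Section \ref{sec:cost}.

\section{Random ensembles and main results}\label{sec:results}

Write $Z=U\Lambda U^*$ with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, and let $\hat\mu=\frac1n\sum_k\delta_{\lambda_k}$. Throughout, $n\ge2$ and $f:\R\to\R$ is measurable. We consider
\[
\W_t(f)=X_t^{(n)}(f)-\lfloor tn\rfloor\hat\mu(f),\qquad A=f(\Lambda)-\hat\mu(f)\Id,
\]
so that $\W_t(f)$ is the partial trace of $UAU^*$. We put $\beta=1$ in the real case, $\beta=2$ in the complex case, and $\beta'=\beta/2$. Two parameters of the spectrum will appear:
\[
\sigma_n(f)^2=\frac{\tr A^2}{\beta'n}=\frac2\beta\big(\hat\mu(f^2)-\hat\mu(f)^2\big),\qquad \rho_n(f)=\|A\|_\op .
\]
Note that $\rho_n\le\sigma_n\sqrt n$. The letters $c,C$ denote positive universal constants, and $\asymp$ means equality up to such constants.

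\subsection{Assumptions}

Our only assumption is the first of the three made in \cite{Nagel}.
\begin{itemize}
\item[(A1)] $U$ is Haar distributed on $O(n)$ if $\beta=1$, or on $U(n)$ if $\beta=2$, and it is independent of $\Lambda$.
\end{itemize}
This covers all invariant ensembles and all deterministic spectra. The other two assumptions of \cite{Nagel} are (A2), the almost sure convergence of $\hat\mu$, $\hat\mu(f)$ and $\hat\mu(f^2)$ to $\nu$, $\nu(f)$ and $\nu(f^2)$ for a deterministic $\nu$, and (A3), the convergence in distribution of $\tr f(Z)-\E\tr f(Z)$ to $\mathcal N(0,\sigma_1^2)$. We use them only for comparison.

\subsection{Results}

The main result is a strong approximation which is uniform in the spectrum and the test function.

\begin{thm}\label{thm:main}
Assume (A1). There is a coupling of $(U,\Lambda)$ with a standard Brownian bridge $B$, independent of $\Lambda$, such that almost surely, for all $x\ge0$,
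\begin{align}
\P\Big(\max_{k\le n}|\W_{k/n}(f)-\sigma_nB_{k/n}|>C\rho_n\frac{\log n+x}{n}\,\Big|\,\Lambda\Big)&\le e^{-x},\label{grid}\\
\P\Big(\sup_{t\le1}|\W_t(f)-\sigma_nB_t|>C\sigma_n\sqrt{\frac{\log n+x}{n}}+C\rho_n\frac{\log n+x}{n}\,\Big|\,\Lambda\Big)&\le e^{-x}.\label{sup}
\end{align}
\end{thm}

To discuss optimality, take $\Lambda$ deterministic and define
\[
d_n=\inf\E\sup_{t\le1}|\W_t(f)-\sigma_nB_t|,\qquad d_n^{\rm grid}=\inf\E\max_{k\le n}|\W_{k/n}(f)-\sigma_nB_{k/n}|,
\]
where the infima are over all couplings of $U$ and $B$.

\begin{thm}\label{thm:sharp}
Assume (A1) with deterministic $\Lambda$.
\begin{itemize}
\item[(i)] For every $n\ge2$, every $\Lambda$ and every $f$,
\[
d_n\asymp\sigma_n\sqrt{\frac{\log n}{n}}+\rho_n\frac{\log n}{n}.
\]
\item[(ii)] For $\delta\in(0,1]$ there is $n_0(\delta)$ such that, if $n\ge n_0(\delta)$ and $|\tr A^3|\ge\delta\rho_n\tr A^2$, then
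\[
c\,\delta^3\rho_n\frac{\log n}{n}\le d_n^{\rm grid}\le C\rho_n\frac{\log n}{n}.
\]
\end{itemize}
\end{thm}

Part (ii) applies, with $\delta=1/3$, whenever $f(Z)$ is a projection of rank at most $n/3$. It also applies, for large $n$, to any bounded $f$ whose empirical third central moment stays away from zero.

Next we describe all limits of the partial trace process. The test function may depend on $n$, so that mesoscopic statistics and arbitrary normalizations are included.

\begin{thm}\label{thm:iff}
Assume (A1) for each $n$. For measurable functions $f_n$ and real numbers $c_n$, let
\[
\mathcal X_t^{(n)}=X_t^{(n)}(f_n)-\tfrac{\lfloor tn\rfloor}{n}c_n,\qquad Y_n=\tr f_n(Z)-c_n.
\]
Then $\mathcal X^{(n)}$ converges in distribution in the Skorokhod space $\mathcal D[0,1]$ if and only if $(\sigma_n(f_n),Y_n)$ converges in distribution to some pair $(\sigma,Y)$. The limit is $(\sigma B_t+tY)_{t\in[0,1]}$, with $B$ independent of $(\sigma,Y)$, and its law determines that of $(\sigma,Y)$.
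\end{thm}

\begin{remark}
For $f_n=f$ and $c_n=\E\tr f(Z)$, the process $\mathcal X^{(n)}$ is the one in \eqref{nagel}. Hence \eqref{nagel} holds with $Y\sim\mathcal N(0,\sigma_1^2)$ if and only if (A3) holds and $\sigma_n(f)\to\sigma_0$ in probability. The latter condition is implied by (A2). If we couple $Y$ optimally with $Y_n$, independently of $B$, then \eqref{sup} also gives a rate in \eqref{nagel}:
\begin{multline*}
\E\sup_t|\mathcal X^{(n)}_t-\sigma_0B_t-tY|\\
\le C\Big(\E\sigma_n\sqrt{\tfrac{\log n}{n}}+\E\rho_n\tfrac{\log n}{n}+\E|\sigma_n-\sigma_0|+\tfrac1n\E|Y_n|\Big)+W_1(Y_n,Y),
\end{multline*}
where $W_1$ is the Wasserstein distance on $\R$.
\end{remark}

The bridge in Theorem \ref{thm:main} depends on $f$. To treat many test functions at once, consider
\[
\widetilde\W_{s,t}=\sum_{a\le sn}\sum_{b\le tn}\big(|U_{ab}|^2-\tfrac1n\big),\qquad s,t\in[0,1].
\]
By \cite{DMR}, this process converges to $\sqrt{2/\beta}\,\mathcal B$, where $\mathcal B$ is the continuous centered Gaussian process with covariance $(s\wedge s'-ss')(t\wedge t'-tt')$.

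\begin{thm}\label{thm:bi}
There is a coupling of a Haar matrix $U$ with $\mathcal B$ such that the error
\[
e_n=\max_{k,l\le n}\big|\widetilde\W_{k/n,l/n}-\sqrt{2/\beta}\,\mathcal B_{k/n,l/n}\big|
\]
satisfies $\P\big(e_n>C(\log n+x)(\log n)/n\big)\le e^{-x}$ for all $x\ge0$. Moreover,
\begin{equation}\label{birate}
\inf_{\rm couplings}\E\sup_{s,t\le1}\big|\widetilde\W_{s,t}-\sqrt{2/\beta}\,\mathcal B_{s,t}\big|\asymp\sqrt{\frac{\log n}{n}}.
\end{equation}
\end{thm}

\begin{remark}
Ordering the eigenvalues and permuting the columns of $U$ accordingly preserves (A1). With this ordering, take $(U,\mathcal B)$ independent of $\Lambda$ and put
\[
\mathcal G_t(f)=\sqrt{2/\beta}\sum_{l=1}^nf(\lambda_l)\big(\mathcal B_{t,l/n}-\mathcal B_{t,(l-1)/n}\big).
\]
Given $\Lambda$, this is $\sigma_n(f)$ times a Brownian bridge. Summation by parts gives $\max_k|\W_{k/n}(f)-\mathcal G_{k/n}(f)|\le e_n\mathrm{TV}(f)$ simultaneously for all $f$ of finite total variation $\mathrm{TV}(f)$.
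\end{remark}

Two questions about the error at the grid points are left open. We do not determine $d_n^{\rm grid}$ when $\tr A^3$ is small. Also, Theorems \ref{thm:sharp}(ii) and \ref{thm:bi} only place the smallest possible $\E e_n$ between the orders $\log n/n$ and $(\log n)^2/n$.

\section{Proofs}\label{sec:proofs}

\subsection{Calculus on the group}

We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $|\cdot|_\infty$ for the largest modulus of an entry, and $\|\cdot\|_r$ for the $L^r(\P)$ norm. The entrywise product is $\circ$, and $D_v$ is the diagonal matrix with diagonal $v$. Put
\[
q=\max\{2,\log n\}.
\]
We often use that the $L^r$ norm of a maximum of $N$ variables is at most $N^{1/r}$ times their largest $L^r$ norm. This factor is bounded when $r\ge q$ and $N\le Cn^3$.

Let $G=SO(n)$ if $\beta=1$ and $G=U(n)$ if $\beta=2$. We may take $U$ to be Haar distributed on $G$. Indeed, in the real case, multiplying the first column by an independent random sign produces a Haar matrix in $O(n)$ and changes neither $Z$ nor the numbers $|U_{ab}|^2$.

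The Lie algebra $\mathfrak g$ of $G$ carries the inner product $\langle X,X'\rangle=\operatorname{Re}\tr X^*X'$. For a function $F$ on $G$ let $\partial_XF(U)=\frac{d}{dt}F(e^{tX}U)|_{t=0}=\langle X,\nabla F(U)\rangle$, and let $\Delta=\sum_X\partial_X^2$, the sum being over an orthonormal basis of $\mathfrak g$.

The Haar measure on $G$ satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(F^2)\le\frac Cn\E|\nabla F|^2$. See \cite[Section 4.4]{AGZ} for $SO(n)$ with $n\ge3$ and \cite[Appendix]{MM13} for $U(n)$; the circle $SO(2)$ is classical. By \cite{AS}, this implies that for Lipschitz $F$ and $r\ge2$,
\begin{equation}\label{conc}
\|F-\E F\|_r\le C\sqrt{r/n}\;\big\||\nabla F|\big\|_r .
\end{equation}

Let $A$ be real, diagonal and traceless, and put $S=UAU^*$. Then $\partial_XS=[X,S]$. For $\beta=2$ we have $\sum_XX^2=-n\Id$ and $\sum_XXSX=0$. For $\beta=1$ these sums are $-\frac{n-1}2\Id$ and $\frac12S$. Consequently
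\begin{equation}\label{eigen}
\Delta S=-\beta nS,\qquad\nabla\tr(D_vS)=[D_v,S]=\big((v_a-v_b)S_{ab}\big)_{a,b}.
\end{equation}
The diagonal $\xi$ of $S$ lies in $H=\{v\in\R^n:\sum_av_a=0\}$ and is centered. By permutation invariance, $\gamma=\E|S_{ab}|^2$ is the same for all $a\ne b$. Integration by parts in \eqref{eigen} gives $\E\langle v,\xi\rangle^2=\frac1{\beta n}\E|[D_v,S]|^2=\gamma|v|^2/\beta'$ for $v\in H$. Since $|A|^2=\E|\xi|^2+n(n-1)\gamma$, we obtain
\begin{equation}\label{cov}
\E\langle v,\xi\rangle^2=\frac{|A|^2}{\varsigma^2}|v|^2,\qquad\gamma=\beta'\frac{|A|^2}{\varsigma^2},\qquad\text{where }\varsigma^2=(n-1)(\beta'n+1).
\end{equation}
Note that $n^2/2\le\varsigma^2\le n^2$ and $\varsigma^2=\beta'n^2+O(n)$.

We will always scale $A$ so that $n^2/2\le|A|^2\le n^2$, and we then put
\[
\kappa=\|A\|_\op/n\in[(2n)^{-1/2},1].
\]
For $I\subset\{1,\dots,n\}$ let $R_I=|D_{\one_I}S|=|D_{\one_I}UA|$. This function is $n\kappa$-Lipschitz and $\E R_I^2\le n|I|$, so by \eqref{conc}
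\begin{equation}\label{rows}
\|R_I\|_r\le\sqrt{n|I|}+C\kappa\sqrt{nr}.
\end{equation}

\subsection{A coupling of diffusions}

Let $\mathcal H$ be a Euclidean space and let $\xi:G\to\mathcal H$ be any smooth map with $\Delta\xi=-\beta n\xi$. Define linear maps $\Psi(U):\mathcal H\to\mathfrak g$ and the Stein kernel $\tau$ by
\[
\Psi v=(\beta n)^{-1/2}\nabla\langle v,\xi\rangle,\qquad\tau(v,w)=\langle\Psi v,\Psi w\rangle.
\]
Integration by parts shows that $\E\tau$ is the covariance of $\xi$. We regard $\mathfrak g$ as a subspace of $\mathfrak g\oplus\mathcal H$. For a finite set $\mathcal V\subset\mathcal H$, define the \emph{coupling cost}
\[
\Theta(U)=\min_\Phi\max_{v\in\mathcal V}|\Psi(U)v-\Phi v|,
\]
where $\Phi$ ranges over the linear isometries from $\mathcal H$ into $\mathfrak g\oplus\mathcal H$.

\begin{lem}\label{lem:couple}
There is a coupling of $U$ with a standard Gaussian vector $g$ in $\mathcal H$ such that, for all $r\ge2$,
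\[
\Big\|\max_{v\in\mathcal V}|\langle v,\xi(U)-g\rangle|\Big\|_r\le C|\mathcal V|^{1/r}\sqrt r\,\|\Theta\|_r.
\]
\end{lem}

\begin{proof}
Let $(\mathbf b_t)_{t\le0}$ be a Brownian motion in $\mathfrak g\oplus\mathcal H$ with $\mathfrak g$-component $\mathbf b'$. Let $(U_t)_{t\le0}$ be a stationary solution, with Haar marginals, of the Stratonovich equation $dU_t=\sqrt{2/(\beta n)}\,d\mathbf b'_t\,U_t$. Such a pair exists by Kolmogorov extension, with the increments of $\mathbf b$ after time $t$ independent of the past of both processes. The generator of $U_t$ is $\Delta/(\beta n)$, so It\^o's formula gives $d\xi(U_t)=-\xi(U_t)dt+\sqrt2\,\Psi(U_t)^*d\mathbf b_t$. As $\xi$ is bounded,
\[
\xi(U_0)=\sqrt2\int_{-\infty}^0e^t\,\Psi(U_t)^*d\mathbf b_t.
\]
The isometries form a compact set, so we can select a minimizer $\Phi(U)$ measurably. Put $U=U_0$ and
\[
g=\sqrt2\int_{-\infty}^0e^t\,\Phi(U_t)^*d\mathbf b_t.
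\]
Since $\Phi^*\Phi=\Id$, L\'evy's characterization shows that $g$ is standard Gaussian. For $v\in\mathcal V$, the variable $\langle v,\xi(U)-g\rangle$ is a stochastic integral with quadratic variation at most $\int_{-\infty}^02e^{2t}\Theta(U_t)^2dt$. By Minkowski's inequality and stationarity, the $L^{r/2}$ norm of this integral is at most $\|\Theta\|_r^2$. The Burkholder--Davis--Gundy inequality holds for continuous martingales with constant $C\sqrt r$ \cite{Davis}. It bounds the $L^r$ norm of each $\langle v,\xi(U)-g\rangle$ by $C\sqrt r\|\Theta\|_r$, and the claim follows.
\end{proof}

If $\xi$ depends measurably on $\Lambda$, we select $\Phi$ jointly measurably in $(\Lambda,U)$ and take $\Lambda$ independent of the two processes. The lemma then holds conditionally on $\Lambda$. In particular, each of $U$ and $g$ is independent of $\Lambda$.

The next lemma bounds the cost by a triangular part of $\mathcal E=\Psi^*\Psi-\Id$. It does not require $\Psi^*\Psi$ to be invertible.

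\begin{lem}\label{lem:split}
Let $(Q_s)$ be a finite sequence of orthogonal projections in $\mathcal H$ with mutually orthogonal ranges and sum $\Pi$. For $v\in\mathcal H$ put
\[
u_s=\Big(\tfrac12Q_s+\sum_{s'>s}Q_{s'}\Big)v,\qquad F_v=\Big(\sum_s|Q_s\mathcal Eu_s|^2\Big)^{1/2},\qquad v'=v-\Pi v.
\]
Then $\Theta\le\max_{v\in\mathcal V}\big(2F_v+|\Psi v'|+|v'|\big)$. Moreover, almost everywhere on $G$,
\begin{equation}\label{gradF}
|\nabla F_v|\le\max_{|w|\le1}\Big|\nabla\sum_s\tau(u_s,Q_sw)\Big|.
\end{equation}
\end{lem}

\begin{proof}
Let $T=\sum_sQ_s\mathcal E\big(\frac12Q_s+\sum_{s'>s}Q_{s'}\big)$. Then $T+T^*=\Pi\mathcal E\Pi$ and $|T\Pi v|=F_v$. For $y$ in the range of $\Pi$,
\[
|\Psi y|^2+|Ty|^2=|y|^2+2\langle y,Ty\rangle+|Ty|^2=|y+Ty|^2.
\]
Hence $\Phi(y+Ty)=(\Psi y,Ty)$ defines a linear isometry from a subspace of $\mathcal H$ into $\mathfrak g\oplus\mathcal H$. Extend it to an isometry on $\mathcal H$. Then $(\Psi y,0)-\Phi y=\Phi Ty-(0,Ty)$ has norm at most $2|Ty|$. Taking $y=\Pi v$ proves the first claim. The second follows from $F_v=\max_{|w|\le1}\sum_s\big(\tau(u_s,Q_sw)-\langle u_s,Q_sw\rangle\big)$.
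\end{proof}

We apply these lemmas in two settings. For $1\le k\le n$ let $v^k=\one_{\{1,\dots,k\}}-\frac kn\one\in H$.

\medskip\noindent\emph{Setting I.} Here $\mathcal H=H$, $|A|=\varsigma$, $\xi$ is the diagonal of $S$, and $\mathcal V=\{v^k\}$. By \eqref{cov}, $\xi$ has identity covariance.

\medskip\noindent\emph{Setting II.} Here $\mathcal H=H\otimes H$ is the space of real matrices with vanishing row and column sums, $\xi=\varsigma(|U_{ab}|^2-\frac1n)_{a,b}$, and $\mathcal V=\{v^k\otimes v^l\}$. Applying \eqref{eigen} to $A=e_be_b^*-\frac1n\Id$ gives $\Delta\xi=-\beta n\xi$. The covariance of $\xi_{ab}$ and $\xi_{a'b'}$ depends only on whether $a=a'$ and whether $b=b'$, so the covariance operator is scalar on $H\otimes H$. It is the identity by \eqref{cov}, because $\langle p\otimes p',\xi\rangle=\varsigma\tr(D_pUD_{p'}U^*)$ for $p,p'\in H$.

\medskip
In both settings $\E\mathcal E=0$. The following bounds are proved in Section \ref{sec:cost}.

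\begin{prop}\label{prop:cost}
In Setting I, $\E\Theta\le C\kappa\sqrt q$. In Setting II, $\E\Theta\le Cq^{3/2}$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

Condition on $\Lambda$. The case $A=0$ is trivial, and otherwise we may scale $A$ to be in Setting I. Since $|v^k_a-v^k_b|\le1$, \eqref{eigen} gives
\[
|\Psi(U)v^k-\Psi(U')v^k|\le n^{-1/2}|S(U)-S(U')|\le2\kappa\sqrt n\,|U-U'|.
\]
Thus $\Theta$ is $2\kappa\sqrt n$-Lipschitz. By \eqref{conc} and Proposition \ref{prop:cost}, $\|\Theta\|_r\le C\kappa\sqrt r$ for $r\ge q$.

Take $g$ from Lemma \ref{lem:couple}. We have $\langle v^k,\xi\rangle=\W_{k/n}(f)$ and $\langle v^k,v^l\rangle=k\wedge l-kl/n$. Using additional independent randomness, we can therefore construct a Brownian bridge with $\sqrt nB_{k/n}=\langle v^k,g\rangle$ for all $k$. Since $|\sigma_n-\sqrt n|\le Cn^{-1/2}\le C\kappa$ and $\|\sup|B|\|_r\le C\sqrt r$, we get
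\[
\Big\|\max_k|\W_{k/n}(f)-\sigma_nB_{k/n}|\Big\|_r\le C\kappa r=C\rho_n\frac rn,\qquad r\ge q.
\]
Markov's inequality with $r=q+x$ gives \eqref{grid}. For \eqref{sup}, add the bound $\|\sup_t|B_t-B_{\lfloor tn\rfloor/n}|\|_r\le Cn^{1/r}\sqrt{r/n}$, which follows by considering the $n$ intervals separately. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

The upper bounds follow by integrating the tails in Theorem \ref{thm:main}. For the lower bounds, let $A\ne0$ have diagonal entries $a_1,\dots,a_n$ with $|a_1|=\rho_n$, and let $\xi$ be the diagonal of $S$. Let $\gamma_1,\dots,\gamma_n$ be independent $\operatorname{Gamma}(\beta',1)$ variables. The squared moduli in a row or column of $U$ are distributed as $(\gamma_k/\sum_j\gamma_j)_k$, and this vector is independent of $\sum_j\gamma_j$.

\subsubsection{The uniform distance}

The process $\W(f)$ is constant on each interval $[\frac{k-1}n,\frac kn)$ and jumps by $\xi_k$ at $k/n$, while $B$ is continuous. In any coupling, therefore,
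\begin{equation}\label{jumps}
2\sup_t|\W_t(f)-\sigma_nB_t|\ge\max\Big\{\sigma_n\max_k|B_{k/n}-B_{(k-1)/n}|,\ |\xi|_\infty\Big\}.
\end{equation}
By Sudakov's inequality, the first term has expectation at least $c\sigma_n\sqrt{\log n/n}$. For the second, let $u$ be the first column of $U$. The other columns are exchangeable given $u$, so $\E[S\,|\,u]=\frac{n}{n-1}a_1(uu^*-\frac1n\Id)$. Jensen's inequality yields
\begin{equation}\label{maxjump}
\E|\xi|_\infty\ge\rho_n\Big(\E\max_k|u_k|^2-\frac1n\Big)=\frac{\rho_n}{\beta'n}\Big(\E\max_k\gamma_k-\beta'\Big)\ge c\rho_n\frac{\log n}{n}.
\end{equation}
Here we used that $\E\max_k\gamma_k-\beta'$ is positive for $n\ge2$ and asymptotic to $\log n$. This proves (i).

\subsubsection{The distance on the grid}

Replacing $(A,B)$ by $(-A,-B)$ if necessary, assume $\tr A^3>0$. Scale $A$ so that $|A|^2=\beta'n^2$, that is, $\sigma_n=\sqrt n$. In any coupling put $g_k=\sqrt n(B_{k/n}-B_{(k-1)/n})$. These are centered Gaussian variables with variance at most $1$. Since $|\xi-g|_\infty$ is at most twice the error on the grid, it suffices to show
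\begin{equation}\label{goal}
\E|\xi-g|_\infty\ge c\,\delta^3\kappa\log n.
\end{equation}
If $\kappa^2\log n\ge C_0$ for a large universal $C_0$, this follows from \eqref{maxjump} and $\E|g|_\infty\le2\sqrt{\log n}$. Assume from now on that $\kappa^2\log n<C_0$.

Put $\eta=\sum_k\gamma_k/(\beta'n)$ and $\zeta=\sum_ka_k\gamma_k/(\beta'n)$. We can realize $\xi_1$ so that $\zeta=\eta\xi_1$ with independent factors, and we have $\E\eta=1$ and $\|\eta-1\|_8\le Cn^{-1/2}$. For $|z|\le1/(3\kappa)$,
\[
\log\E e^{z\zeta}=\beta'\sum_{m\ge2}\frac{z^m\tr A^m}{m(\beta'n)^m}.
\]
The first term is $z^2/2$, and the term of index $m$ has modulus at most $z^2(2\kappa|z|)^{m-2}/m$. By Jensen's inequality, $\E e^{z\xi_1}\le\E e^{z\zeta}\le e^{Cz^2}$ in this range. In particular $\|\xi_1\|_8\le C$.

Now let $0<\theta\le\delta/(12\kappa)$. For $z=\theta$ the cubic term is at least $\delta\kappa\theta^3/3$, and the later terms have total modulus at most $2\kappa^2\theta^4$. Hence
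\[
\log\E e^{\theta\zeta}\ge\theta^2/2+\delta\kappa\theta^3/6.
\]
Taylor expansion in $\eta$ around $1$, followed by H\"older's inequality, gives
\[
\E e^{\theta\zeta}-\E e^{\theta\xi_1}\le\theta^2\,\E\big[\xi_1^2(\eta-1)^2(e^{\theta\xi_1}+e^{\theta\zeta})\big]\le C\theta^2e^{C\theta^2}/n.
\]
Let $N(y)=\frac1n\sum_ae^{\theta y_a}$. By \eqref{eigen}, $|\nabla N(\xi)|^2\le2\theta^2n^{-2}\sum_ae^{2\theta\xi_a}R_{\{a\}}^2$. So \eqref{conc}, \eqref{rows} and the Cauchy--Schwarz inequality give $\Var N(\xi)\le C\theta^2e^{C\theta^2}/n$. Since $\sum_a\xi_a=0$, we have $N(\xi)\ge1$. On $[1,\infty)$ the logarithm has first derivative at most $1$ and second derivative at least $-1$. It follows that
\[
\E\log N(\xi)\ge\log\E e^{\theta\xi_1}-\tfrac12\Var N(\xi)\ge\theta^2/2+\delta\kappa\theta^3/6-C\theta^2e^{C\theta^2}/n.
\]
On the other hand, $\E\log N(g)\le\theta^2/2$ by Jensen's inequality. The function $\theta^{-1}\log N$ is $1$-Lipschitz for $|\cdot|_\infty$, and so
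\[
\E|\xi-g|_\infty\ge\delta\kappa\theta^2/6-C\theta e^{C\theta^2}/n.
\]
Choose $\theta=\min\{c_1\sqrt{\log n},\delta/(12\kappa)\}$, with $c_1$ so small that $e^{C\theta^2}\le n^{1/4}$. As $\kappa\theta\ge c\delta n^{-1/2}$, the right side is at least $\delta\kappa\theta^2/12$ for $n\ge n_0(\delta)$. Finally, $\kappa^2\log n<C_0$ implies $\theta^2\ge c\delta^2\log n$, which proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

By \eqref{sup} and $\rho_n\le\sigma_n\sqrt n$, we can write
\[
\mathcal X_t^{(n)}=\sigma_n\big(B^{(n)}_t+\varepsilon^{(n)}_t\big)+\tfrac{\lfloor tn\rfloor}{n}Y_n,
\]
where $B^{(n)}$ is a Brownian bridge independent of $(\sigma_n,Y_n)$ and $\sup_t|\varepsilon^{(n)}_t|\to0$ in probability. This proves sufficiency and identifies the limit. The pair $(\sigma,Y)$ is recovered from the path $\sigma B_t+tY$ through its quadratic variation and its endpoint.

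Conversely, suppose that $\mathcal X^{(n)}$ converges. Then $\sup_t|\mathcal X_t^{(n)}|$ is tight, and hence so are $Y_n=\mathcal X_1^{(n)}$ and $\sigma_n\sup_t|B^{(n)}_t+\varepsilon_t^{(n)}|$. The supremum of the modulus of a bridge is almost surely positive, so $\sigma_n$ is tight. By the first part, all subsequential limits of $(\sigma_n,Y_n)$ have the same law. \qed

\subsection{Proof of Theorem \ref{thm:bi}}

In Setting II, $\Psi(v^k\otimes v^l)=\varsigma(\beta n)^{-1/2}[D_{v^k},UD_{v^l}U^*]$ is $2\sqrt n$-Lipschitz in $U$, and so is $\Theta$. Thus $\|\Theta\|_r\le C(q^{3/2}+\sqrt r)$ by \eqref{conc} and Proposition \ref{prop:cost}.

Take $g$ from Lemma \ref{lem:couple} and construct $\mathcal B$ with $n\mathcal B_{k/n,l/n}=\langle v^k\otimes v^l,g\rangle$. We have $\langle v^k\otimes v^l,\xi\rangle=\varsigma\widetilde\W_{k/n,l/n}$ and $n/\varsigma=\sqrt{2/\beta}+O(1/n)$. For $r\ge q$ it follows that
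\[
\|e_n\|_r\le C\sqrt r\,(q^{3/2}+\sqrt r)/n\le Cqr/n,
\]
and Markov's inequality gives the tail bound.

By Dudley's entropy bound, the largest oscillation of $\mathcal B$ over a cell of the grid has expectation at most $C\sqrt{\log n/n}$. This gives the upper bound in \eqref{birate}. For the lower bound, apply the argument for the first term of \eqref{jumps} to the Brownian bridge $s\mapsto2\mathcal B_{s,1/2}$. \qed

\section{Calculation of the coupling cost}\label{sec:cost}

It remains to prove Proposition \ref{prop:cost}. Put $J=\lceil\log_2n\rceil\asymp q$ and $m_j=n2^{-j}$. Let $\mathcal P_0$ be the trivial partition of $\{1,\dots,n\}$. Obtain $\mathcal P_j$ from $\mathcal P_{j-1}$ by splitting each block that is not a singleton into two intervals whose lengths differ by at most one. For $j\le J$, the blocks of $\mathcal P_j$ have sizes in $[m_j/2,2m_j]$, and those of $\mathcal P_J$ are singletons.

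Let $\Pi_j$ be the projection in $H$ given by averaging over the blocks of $\mathcal P_j$. Then $\Pi_0=0$ and $\Pi_J=\Id$, and the $P_j=\Pi_j-\Pi_{j-1}$, $1\le j\le J$, have mutually orthogonal ranges. For $y\in H$,
\begin{equation}\label{blocks}
|P_jy|^2\le\frac2{m_j}\sum_{K\in\mathcal P_j}\langle\one_K,y\rangle^2,\qquad|P_jy|_\infty\le\sqrt{2/m_j}\,|P_jy|.
\end{equation}
For fixed $k$, let $I_j$ be the block of $\mathcal P_j$ containing $k$, and put $v^k_j=v^k-\Pi_jv^k$, with $v_j^k=0$ for $j\ge J$. The vectors $v^k_j$ and $P_{j+1}v^k$ are supported in $I_j$, and their entries are bounded by $1$.

\subsection{The diagonal entries}

In Setting I,
\[
\tau(u,w)=\frac1{\beta n}\sum_{a,b}(u_a-u_b)(w_a-w_b)|S_{ab}|^2.
\]
This formula makes sense for all $u,w\in\R^n$, and it is unchanged when constants are added to $u$ or $w$. For a real symmetric matrix $M$ we have $\partial_X\sum_{a,b}M_{ab}|S_{ab}|^2=2\langle M\circ S,[X,S]\rangle$. Hence
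\begin{equation}\label{gradI}
\Big|\nabla\frac1{\beta n}\sum_{a,b}M_{ab}|S_{ab}|^2\Big|\le4\kappa|M\circ S|.
\end{equation}

Let $j_*$ be the largest $j\in\{0,\dots,J\}$ with $m_j\ge\kappa^2q$. It exists because $\kappa^2q\le n$. We apply Lemma \ref{lem:split} with $Q_j=P_j$ for $1\le j\le j_*$, and fix $v=v^k$. Then $v'=v^k_{j_*}$ and $u_j=\frac12(v^k_{j-1}+v^k_j)-v'$. So $u_j$ is supported in $I_{j-1}$, with $|u_j|_\infty\le2$ and $|u_j|^2\le Cm_j$. By \eqref{rows} and the choice of $j_*$,
\begin{equation}\label{Rbar}
\bar R=\max_{0\le j\le j_*}R_{I_j}/\sqrt{m_j}\qquad\text{satisfies}\qquad\|\bar R\|_q\le C\sqrt n.
\end{equation}

\emph{The remainder.} If $j_*=J$, then $v'=0$. Otherwise $m_{j_*}<2\kappa^2q$. Since $|v'|^2\le2m_{j_*}$ and $|\Psi v'|^2\le4R_{I_{j_*}}^2/n$, we have in both cases
\begin{equation}\label{rem}
|v'|+\big\||\Psi v'|\big\|_q\le C\kappa\sqrt q.
\end{equation}

\emph{The mean of $F_v$.} Recall that $\E|S_{ab}|^2=\beta'$ for $a\ne b$. By \eqref{conc} with $r=2$ and \eqref{gradI}, for any $u\in H$,
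\[
\sum_{K\in\mathcal P_j}\Var\tau(u,\one_K)\le\frac{C\kappa^2}{n}\sum_{a,b}(u_a-u_b)^2\sum_{K\in\mathcal P_j}\big(\one_K(a)-\one_K(b)\big)^2\le C\kappa^2|u|^2.
\]
Since $\langle\one_K,\mathcal Eu\rangle=\tau(u,\one_K)-\E\tau(u,\one_K)$, \eqref{blocks} gives $\E|P_j\mathcal Eu_j|^2\le C\kappa^2$. Therefore $\E F_v^2\le C\kappa^2J$.

\emph{The gradient of $F_v$.} Let $|w|\le1$, $w_j=P_jw$ and $\omega_j=|w_j|$. In view of \eqref{gradF}, we apply \eqref{gradI} to
\[
M_{ab}=\sum_{j=1}^{j_*}\big(u_j(a)-u_j(b)\big)\big(w_j(a)-w_j(b)\big).
\]
By \eqref{blocks}, $|M_{ab}|\le C(\phi(a)+\phi(b))$, where $\phi=\sum_{j=1}^{j_*}\omega_jm_j^{-1/2}\one_{I_{j-1}}$. The intervals $I_j$ are nested, so
\[
|M\circ S|^2\le C\sum_a\phi(a)^2R_{\{a\}}^2=C\sum_{i,j}\frac{\omega_i\omega_j}{\sqrt{m_im_j}}R^2_{I_{(i\vee j)-1}}\le C\bar R^2\sum_{i,j}\omega_i\omega_j2^{-|i-j|/2}\le C\bar R^2.
\]
Thus $|\nabla F_v|\le C\kappa\bar R$.

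Now \eqref{conc} and \eqref{Rbar} give $\|F_v\|_q\le C\kappa\sqrt q$. Together with \eqref{rem} and Lemma \ref{lem:split}, and after taking the maximum over the $n$ values of $k$, this proves $\E\Theta\le C\kappa\sqrt q$. \qed

\subsection{The bivariate process}

\subsubsection{Preliminary bounds}

For a real matrix $v$ write $v_U=v\circ U$ and
\[
\Omega(v)=\nabla\sum_{a,b}v_{ab}|U_{ab}|^2=v_UU^*-Uv_U^*,\qquad L(v)=Uv_U^*U.
\]
Then $\Omega(v)U=v_U-L(v)$. In Setting II, $\tau(u,w)=\frac{\varsigma^2}{\beta n}\langle\Omega(u),\Omega(w)\rangle$ with $\frac{\varsigma^2}{\beta n}\le n$. This formula extends to all real matrices and depends only on their projections onto $H\otimes H$. Differentiation gives
\[
\langle\partial_X\Omega(u),\Omega(w)\rangle=2\big\langle X,\ \big(u\circ(\Omega(w)U)\big)U^*-Uu_U^*\Omega(w)\big\rangle.
\]
Adding the term with $u$ and $w$ exchanged, we obtain for any finite families $(u_s)$, $(w_s)$
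\begin{multline}\label{gradII}
\Big|\nabla\sum_s\tau(u_s,w_s)\Big|\le Cn\Big(\Big|\sum_su_s\circ w_s\circ U\Big|+\Big|\sum_su_s\circ L(w_s)\Big|+\sum_s|w_s\circ L(u_s)|\\
+\sum_s\min\big\{\|u_s\circ U\|_\op|w_s\circ U|,\ |u_s\circ U|\,\|w_s\circ U\|_\op\big\}\Big).
\end{multline}

Let $U_{I\times K}$ be the submatrix with nonempty row and column sets $I$ and $K$. For unit vectors $x,y$, the function $\operatorname{Re}x^*Uy$ is centered and $1$-Lipschitz. Take the maximum over $1/4$-nets of the unit spheres supported in $I$ and $K$, which give at most $9^{2(|I|+|K|)}$ pairs, and use \eqref{conc} with exponent $|I|+|K|+r$. This yields
\begin{equation}\label{sub}
\big\|\,\|U_{I\times K}\|_\op\big\|_r\le C\sqrt{(|I|+|K|+r)/n}.
\end{equation}

Let $p,p'\in[-1,1]^n$ be supported in $I$ and $K$. Each entry $(a,b)$ of $L(p\otimes p')=UD_{p'}U^*D_pU$ is centered, since it changes sign when we flip column $b$ and one other column of $U$. By differentiating the three factors, we see that the gradients of its real and imaginary parts have norm at most $2\|U_{I\times K}\|_\op+\|U_{I\times\{b\}}\|_\op$. So for $2\le r\le q$,
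\begin{equation}\label{entry}
\|L(p\otimes p')_{ab}\|_r\le C\sqrt{r/n}\,\sqrt{(|I|+|K|+r)/n}\le C\sqrt{r/n}.
\end{equation}

We apply Lemma \ref{lem:split} with $Q_s=\sum_{i+j=s}P_i\otimes P_j$ for $2\le s\le2J$, so that $\Pi=\Id$. Fix $v=v^k\otimes v^l$ and let $K_j$ be the block of $\mathcal P_j$ containing $l$. Put $\alpha_s=n^22^{-s}$, which equals $m_im_j$ when $i+j=s$. The matrix $P_iv^k\otimes P_jv^l$ is supported in $I_{i-1}\times K_{j-1}$, a set of size at most $16\alpha_{i+j}$, and its entries are bounded by $1$. By orthogonality,
\begin{equation}\label{us2}
|u_s|^2\le16J\sum_{s'\ge s}\alpha_{s'}\le32J\alpha_s.
\end{equation}
Summing first over the second index, we also have
\[
u_s=v^k_{s-1}\otimes v^l+\sum_{i+j=s}P_iv^k\otimes\tfrac12(v^l_{j-1}+v^l_j).
\]
Apply \eqref{sub} and \eqref{entry} to each term. Since $\sum_{i+j=s}\sqrt{(m_i+m_j+q)/n}\le C$, we get
\begin{equation}\label{usop}
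\big\|\,\|u_s\circ U\|_\op\big\|_{2q}\le C,\qquad\|L(u_s)_{ab}\|_q\le C\sqrt{q/n}.
\end{equation}

\subsubsection{The mean of $F_v$}

Let $\epsilon,\epsilon'\in\{\pm1\}^n$ be constant on the blocks of $\mathcal P_i$ and $\mathcal P_j$, respectively, with independent uniform signs on the blocks. Write $\E_\epsilon$ for the average over these signs. For $y\in H\otimes H$,
\[
|(P_i\otimes P_j)y|^2\le\frac4{m_im_j}\sum_{I\in\mathcal P_i,\,K\in\mathcal P_j}\langle\one_{I\times K},y\rangle^2=\frac4{m_im_j}\E_\epsilon\langle\epsilon\otimes\epsilon',y\rangle^2.
\]
For $w=\epsilon\otimes\epsilon'$, the matrix $w_U$ is unitary and $|w\circ L(u)|=|L(u)|=|u_U|$. So \eqref{gradII} gives $|\nabla\tau(u,w)|\le Cn(|u_U|+|u\circ L(w)|)$. By \eqref{conc} and \eqref{entry} with $r=2$, we find $\Var\tau(u,w)\le C|u|^2$. Using \eqref{us2}, we conclude that
\begin{equation}\label{meanII}
\E F_v^2=\sum_{i,j}\E|(P_i\otimes P_j)\mathcal Eu_{i+j}|^2\le C\sum_{i,j}\frac{|u_{i+j}|^2}{\alpha_{i+j}}\le CJ^3.
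\end{equation}

\subsubsection{The gradient of $F_v$}

Define
\[
\chi^{ij}_{ab}=\Big(\sum_{I\in\mathcal P_i,\,K\in\mathcal P_j}|L(\one_{I\times K})_{ab}|^2\Big)^{1/2}=\Big(\E_\epsilon|L(\epsilon\otimes\epsilon')_{ab}|^2\Big)^{1/2}.
\]
Let $\eta$ be the maximum, over all indices, of the quantities $|U|_\infty$, $|U|_\infty\|u_s\circ U\|_\op$, $|L(u_s)|_\infty$ and $\chi^{ij}_{ab}$. By \eqref{sub}, \eqref{entry}, \eqref{usop} and the inequalities of Minkowski and Cauchy--Schwarz,
\begin{equation}\label{eta}
\|\eta\|_q\le C\sqrt{q/n}.
\end{equation}
Let $|w|\le1$, $w_s=Q_sw$ and $\omega_s=|w_s|$. The last two sums in \eqref{gradII} are each at most $\eta\sum_s\omega_s\le\eta\sqrt{2J}$.

The first two terms in \eqref{gradII} have the form $|\sum_su_s\circ V_s|$, with $V_s=w_s\circ U$ or $V_s=L(w_s)$. In both cases
\begin{equation}\label{Vs}
|V_s|\le\eta\omega_s,\qquad|V_s|_\infty\le2\eta\omega_s\sqrt{J/\alpha_s}.
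\end{equation}
The first bound is immediate. For the second, expand $(P_i\otimes P_j)w$ in the indicators $\one_{I\times K}$. The squares of the coefficients sum to at most $4|(P_i\otimes P_j)w|^2/\alpha_s$. Now use the Cauchy--Schwarz inequality, first in $(I,K)$ and then over the at most $J$ pairs with $i+j=s$.

Let $h(a,b)$ be the largest value of $i+j$, with $1\le i,j\le J$, such that $(a,b)\in I_{i-1}\times K_{j-1}$. Counting the pairs $(i,j)$ that contribute to $u_s(a,b)$, we find
\[
|u_s(a,b)|\le\big(h(a,b)-s+1\big)_+^2,\qquad|\{h=s\}|\le16J\alpha_s.
\]
For fixed $t\ge0$ the sets $\{h=s+t\}$ are disjoint as $s$ varies. Hence, by \eqref{Vs},
\begin{align*}
\Big|\sum_su_s\circ V_s\Big|&\le\sum_{t\ge0}(t+1)^2\Big(\sum_s\big|V_s\circ\one_{\{h=s+t\}}\big|^2\Big)^{1/2}\\
&\le\eta\sum_{t\ge0}(t+1)^2\min\{1,8J2^{-t/2}\}\le C\eta(1+\log J)^3\le C\eta\sqrt J.
\end{align*}
By \eqref{gradF} and \eqref{gradII}, we have shown that $|\nabla F_v|\le Cn\eta\sqrt J$. Combining this with \eqref{conc}, \eqref{meanII} and \eqref{eta} gives
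\[
\|F_v\|_q\le CJ^{3/2}+Cq\sqrt J\le Cq^{3/2}.
\]
Taking the maximum over the $n^2$ pairs $(k,l)$ in Lemma \ref{lem:split} proves $\E\Theta\le Cq^{3/2}$. \qed

\end{document}
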